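# Infinite rank in the solvable filtration, using only signatures of finite covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cochran, Harvey and Leidy proved that every quotient $\mathcal F_n/\mathcal F_{n.5}$ of the solvable filtration of the knot concordance group has infinite rank. We give a short proof using ordinary signatures of finite covers and linear algebra over $\mathbb F_p[t^{\pm1}]$. The examples are explicit infections of the square knot.

## 1. Introduction

Let $\{\mathcal F_h\}$ be the Cochran–Orr–Teichner filtration of the knot concordance group [COT1]. We reprove the following theorem.

**Theorem A** (Cochran–Harvey–Leidy [CHL, Theorem 8.1]). *For every integer $n\ge0$, the group $\mathcal F_n/\mathcal F_{n.5}$ has infinite rank, in both the topological and the smooth category.*

### Previous proofs

For $n=0,1$ the theorem follows, through [COT1], from work of Levine, Casson–Gordon and Jiang [Lev, CG, Jia]. The case $n=2$ is in [COT2]. Cochran and Teichner [CT] proved that the rank is positive for all $n$. After [CHL], other infinite independent families were found by Horn [Hor], Cha [Cha2], Davis [Dav] and T. Kim [Kim], among others.

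For $n\ge2$, all these proofs rest on von Neumann $\rho$-invariants and on Blanchfield pairings over noncommutative rings. For general $n$ they also need either a tower of cobordisms, one for each stage of an iterated satellite, or the theory of algebraic $n$-solutions together with the Cheeger–Gromov bound.

### What is new

Our proof uses none of these tools, and no result of [CHL]. To my knowledge it is the first proof for $n\geq 2$ without $L^2$-methods. It rests on three observations.

1. It suffices to use covering groups of the form (finite $p$-group)$\rtimes\mathbb Z$. For these, the necessary signature and duality statements are dimension counts.
2. Zero surgery on the square knot is finitely covered by (surface)$\times S^1$. Capping off with (surface)$\times D^2$ shows that the square knot contributes no signature defect, so there is no error term to estimate.
3. A count of cocycles (Lemma 5) finds a curve that survives deep in the derived series.

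Let $\sigma_K$ be the Levine–Tristram signature function of a knot $K$, and let $\rho_0(K)$ be its average over the circle. In §2 we define a knot $R_n(K)$. For $n\ge1$ it is the square knot infected by $K$ along $4^n$ explicit curves, and $R_0(K)=K$.

**Theorem B.** *Let $n\geq0$. Let $K_1,K_2,\dots$ be knots of Arf invariant zero such that the numbers $\rho_0(K_i)$ are linearly independent over $\mathbb Q$. Then each $R_n(K_i)$ is smoothly $(n)$-solvable, and no nontrivial linear combination of the $R_n(K_i)$ is rationally $(n.5)$-solvable, even topologically.*

So we also recover the independence modulo *rational* solvability obtained in [CHL, §8]. We do not treat the separate results of [CHL] on particular iterated doubles.

**Theorem B implies Theorem A.** Suitable $K_i$ exist by [COT2, Proposition 2.6]. Here is a direct argument. For an odd prime $q$, let $T_q$ be the twist knot with Seifert matrix $\left(\begin{smallmatrix}1&1\\0&2q\end{smallmatrix}\right)$. Its Arf invariant is zero. Its signature at $\omega$ is $2$ if $|1-\omega|^2>1/(2q)$, and $0$ if $|1-\omega|^2<1/(2q)$. Hence $\zeta_q=\exp(\pi i\rho_0(T_q)/2)$ satisfies
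$$\zeta_q+\zeta_q^{-1}=\frac1{2q}-2.$$
An extension of the $q$-adic valuation to $\overline{\mathbb Q}$ is therefore nonzero on $\zeta_q$ and zero on every other $\zeta_{q'}$. So the $\zeta_q$ are multiplicatively independent, and the $\rho_0(T_q)$ are linearly independent. ∎

### Ideas taken from elsewhere

Infecting a fibred genus two ribbon knot along iterated commutators is the idea of [CT]. Capping off all summands but one comes from [COT2, §4]. The use of $p$-covers goes back to [CG]. Cha used iterated $p$-covers for links [Cha1], and mod $p$ commutator series for knots [Cha2]. Lemmas 2 and 4 are elementary counterparts of [COT1, Theorems 4.2 and 4.4] and of their mod $p$ versions in [Cha2]. Lemma 5 is a cocycle version of an argument from the theory of cost [Gab, AGN]. The periodic monodromy in §2 is well known; see [MZ].

## 2. Definitions and examples

Write $E_K$ for the exterior of $K$, $M_K$ for its zero surgery, and $\mu$ for a meridian. Let $W$ be a compact connected oriented topological 4-manifold with $\partial W=M_K$. Let $W^{(n)}$ be the cover corresponding to the derived subgroup $\pi_1(W)^{(n)}$, and let $\lambda_n$ be the equivariant intersection form on $H_2(W^{(n)};\mathbb Z)$.

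We call $W$ a **rational $(n)$-solution** if $H_1(M_K;\mathbb Q)\to H_1(W;\mathbb Q)$ is an isomorphism, $b_2(W)=2r$, and there are classes $\ell_1,\dots,\ell_r,d_1,\dots,d_r\in H_2(W^{(n)};\mathbb Z)$ with
$$\lambda_n(\ell_i,\ell_j)=0,\qquad \lambda_n(\ell_i,d_j)=c_i\delta_{ij},\qquad c_i\in\mathbb Z\setminus\{0\}.$$
It is a **rational $(n.5)$-solution** if, moreover, the $\ell_i$ are images of classes in $H_2(W^{(n+1)};\mathbb Z)$ on whose span $\lambda_{n+1}$ vanishes. These are the usual definitions with denominators cleared. The $\ell_i,d_i$ project to a basis of $H_2(W;\mathbb Q)$, and $\operatorname{sign}W=0$. Since $b_3(W)=b_1(W,M_K)=0$, we have $\chi(W)=2r$.

For an **$(h)$-solution** one also requires that $W$ be spin, that the isomorphism on $H_1$ be integral, that $c_i=1$, and that the self-intersections of the $\ell_i$ (or of their lifts, if $h=n.5$) vanish. The group $\mathcal F_h$ consists of the classes of knots that have an $(h)$-solution.

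Besides standard algebraic topology, we use the following classical facts.

* **(F1)** The signature is additive under gluing along boundary components. It is multiplicative under finite covers of closed oriented 4-manifolds, including topological ones [Sch, Net].
* **(F2)** If $\operatorname{Arf}K=0$, then $M_K$ bounds a smooth spin 4-manifold $U_K$ with hyperbolic intersection form and with $\pi_1U_K\cong\mathbb Z$ generated by $\mu$ [COT2, §§2, 5].
* **(F3)** For $p$ prime, the $p$-fold cyclic cover of $E_K$ is a rational homology circle. The $p$-fold cyclic cover of $U_K$ has signature $s_p(K)=\sum_{\omega^p=1}\sigma_K(\omega)$ ([Vir]; see also [COT2, §5]).

Since $\sigma_K$ is a step function, $s_p(K)/p\to\rho_0(K)$ as $p\to\infty$.

### The square knot

Let $R=T\#-T$, where $T$ is the trefoil. The standard slice disk for $R$ has exterior $E_T\times[0,1]$, so $M_R$ is the double of $E_T$. Now $E_T$ is the mapping torus of an order 6 diffeomorphism of the punctured torus. Hence **$M_R$ is the mapping torus of an order 6 diffeomorphism of the closed genus two surface $\Sigma$.** Its 6-fold cyclic cover is $\Sigma\times S^1$, and $S=\pi_1\Sigma$ is the commutator subgroup of $\pi_1M_R$.

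Choose $x_1,\dots,x_4\in\pi_1(E_R)^{(1)}$ whose images generate $S$. Define lists $\Omega_k$ of $4^k$ elements by
$$\Omega_1=(x_1,\dots,x_4),\qquad \Omega_{k+1}=\big([w,\;x_jwx_j^{-1}] \;:\; w\in\Omega_k,\ 1\le j\le4\big).$$
Then $\Omega_k\subset\pi_1(E_R)^{(k)}$.

For $n\ge1$, represent the elements of $\Omega_n$ by disjoint curves in $E_R$ that form an unlink in $S^3$. This can be arranged by crossing changes among the curves. Define $R_n(K)$ by *infection* along each of these curves $\eta$. That is, replace a tubular neighbourhood of $\eta$ by $E_K$, matching the meridian of $K$ with the longitude of $\eta$, and the longitude of $K$ with the reversed meridian of $\eta$. The ambient manifold is again $S^3$, and $R_n(K)$ is the image of $R$.

### Gluing

Let $U$ be $U_K$ or a slice disk exterior. Its boundary is the union of a knot exterior and a solid torus. Each is a homology circle carrying $H_1(U)$. If we glue $U$ to a 4-manifold $W$ along either one, Mayer–Vietoris gives
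$$H_1(W\cup U)=H_1(W),\qquad H_2(W\cup U)=H_2(W)\oplus H_2(U).\tag{1}$$
Suppose that the generator of $\pi_1U_K$ lies in the $n$-th derived subgroup of the fundamental group of the glued manifold. Then $U_K$ lifts to the $n$-th derived cover, with disjoint translates. So a hyperbolic basis of $H_2(U_K)$ lifts to a hyperbolic family for $\lambda_n$, with zero self-intersections.

As in [COT2, Proposition 3.1], glue a copy of $U_K$ to $E_T\times[0,1]$ along a solid torus neighbourhood of each $\eta$. The result is smooth and has boundary $M_{R_n(K)}$. It is spin, because its intersection form is even and $H_1=\mathbb Z$. By the previous paragraph it is an $(n)$-solution. For $n=0$ use $U_K$ itself. This proves the first assertion of Theorem B.

## 3. Signatures of finite covers

Let $p$ be a prime. Throughout, $\Gamma$ denotes a group with an epimorphism $\varepsilon\colon\Gamma\to\mathbb Z$ whose kernel $P$ is a finite $p$-group. Choose $t\in\Gamma$ with $\varepsilon(t)=1$, and put $\Lambda=\mathbb F_p[t^{\pm1}]$. Some positive power $t^e$ is central. For each positive multiple $N$ of $e$, put
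$$\Gamma_N=\Gamma/\langle t^N\rangle,\qquad\text{so that}\quad|\Gamma_N|=N|P|.$$
The symbol $O(1)$ denotes a quantity bounded independently of $N$, with all other data fixed.

A **$p$-system** on a 4-manifold $W$ with $\partial W=M_K$ is a homomorphism $\phi\colon\pi_1W\to\Gamma$, not necessarily onto, with $\varepsilon\phi(\mu)\ne0$. It has **level $k$** if it kills $\pi_1(W)^{(k)}$. For $Y\subset W$, write $\widetilde Y$ and $Y_N$ for the induced $\Gamma$-cover and $\Gamma_N$-cover. They may be disconnected. Compact manifolds have finite homotopy type, so the next lemma applies to these covers.

**Lemma 1.** *Let $C$ be a chain complex of finitely generated free $\mathbb Z\Gamma$-modules. Put $C_N=C/(t^N-1)C$ and $\beta=\dim H_i(\mathbb F_p\otimes_{\mathbb Z\Gamma}C)$. Then*
$$\dim H_i(C_N;\mathbb Q)\le\beta|\Gamma_N|+O(1)\qquad\text{and}\qquad\operatorname{rank}_\Lambda H_i(C;\mathbb F_p)\le\beta|P|.$$

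*Proof.* For a complex $B$ of finitely generated free modules over the principal ideal domain $\Lambda$, the universal coefficient theorem gives
$$0\le\dim H_i\big(B/(t^N-1)B\big)-N\operatorname{rank}_\Lambda H_i(B)\le O(1)\qquad(N\ge1).\tag{2}$$
Take $B=\mathbb F_p\otimes_{\mathbb ZP}C$. The case $N=1$ gives $\operatorname{rank}H_i(B)\le\beta$.

Since $P$ is a $p$-group, $\mathbb F_pP$ has a composition series with $|P|$ trivial factors. Inducing up, $\mathbb F_p\Gamma_N$ has a filtration with $|P|$ factors isomorphic to $\mathbb F_p[\Gamma_N/P]$. So $C_N\otimes\mathbb F_p$ has a filtration with $|P|$ factors isomorphic to $B/(t^N-1)B$. By (2),
$$\dim H_i(C_N;\mathbb F_p)\le|P|N\beta+O(1).$$
This gives the first inequality, because rational Betti numbers are at most mod $p$ Betti numbers. Comparing with (2) for the complex $C\otimes\mathbb F_p$ and letting $N\to\infty$ gives the second. ∎

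**Lemma 2.** *Let $V$ be a rational $(n.5)$-solution. For all large primes $p$ and every $p$-system of level $n+1$ on $V$, we have $\operatorname{sign}V_N=O(1)$.*

*Proof.* Let $b_\pm$ be the maximal dimensions of positive and negative definite subspaces of $H_2(V_N;\mathbb Q)$. The level $n+1$ lifts of the $\ell_i$ give classes in $H_2(\widetilde V)$. The images of all their translates span an isotropic subspace $L_N\subset H_2(V_N;\mathbb Q)$.

Add to $C_*(\widetilde V)$ $r$ free generators of degree 3 whose boundaries represent these classes, and apply Lemma 1 with $i=2$. Here $\beta=r$, provided $H_1(V)$ and $H_2(V)/\langle\ell_1,\dots,\ell_r\rangle$ have no $p$-torsion. A definite subspace meets $L_N$ trivially, so
$$b_\pm\le\dim\big(H_2(V_N;\mathbb Q)/L_N\big)\le r|\Gamma_N|+O(1).$$

Let $M=\partial V$. Since $\varepsilon\phi(\mu)\neq0$, the preimage $\mu_N$ consists of boundedly many circles. In particular $b_0(V_N)=O(1)$. Since $H_1(M,\mu;\mathbb F_p)=0$, Lemma 1 gives $b_1(M_N,\mu_N)=O(1)$. Hence $b_2(M_N)=b_1(M_N)=O(1)$. The radical of the intersection form comes from $H_2(M_N;\mathbb Q)$, so
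$$b_++b_-\ \ge\ b_2(V_N)-b_2(M_N)\ \ge\ \chi(V_N)-b_0(V_N)-b_2(M_N)\ =\ 2r|\Gamma_N|-O(1).$$
Thus both $b_+$ and $b_-$ equal $r|\Gamma_N|+O(1)$. ∎

The next lemma is the only place where we use the periodic monodromy of $M_R$.

**Lemma 3.** *Let $X$ be a compact oriented 4-manifold with $\partial X=M_R$, equipped with a $p$-system. For all sufficiently divisible $N$,*
$$\operatorname{sign}X_N=|P|\operatorname{sign}(X_N/P).$$

*Proof.* Write $\pi_1(\Sigma\times S^1)=S\times\langle z\rangle\subset\pi_1M_R$, with $z$ chosen so that $m=\varepsilon\phi(z)>0$. Let $N$ be a multiple of $m|\Gamma_e|$. Then $\phi(z)^{N/m}$ lies in $\langle t^e\rangle$ and has image $N$ under $\varepsilon$. So it equals $t^N$, and is trivial in $\Gamma_N$.

Each boundary component of the cyclic cover $X_N/P$ is the cover of $M_R$ with group $S\times\langle z^{N/m}\rangle$. It is a product $\Sigma\times S^1$, and we have just seen that the $P$-cover $X_N\to X_N/P$ is trivial along the circle factor. Cap off each component with $\Sigma\times D^2$. The $P$-cover extends over the resulting closed manifold. The caps and their covers have signature zero, so (F1) gives the result. ∎

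## 4. Some infection curve survives

**Lemma 4.** *Let $X$ be a rational $(n)$-solution for $R$. The following holds for all large primes $p$ and every $p$-system $\phi$ of level $n$ on $X$. Let $Q=\phi(S)\subset P$, and let $\Sigma_Q$ be the connected $Q$-cover of $\Sigma$. Then the image of $H_1(\Sigma_Q;\mathbb F_p)\to H_1(\widetilde X;\mathbb F_p)$ has dimension at least $|Q|+1$.*

*Proof.* Take $p$ so large that it divides no $c_i$ and $\dim H_2(X;\mathbb F_p)=2r$. Write $M=M_R$ and use $\mathbb F_p$ coefficients. We view $\widetilde X$ as an infinite cyclic cover of the compact manifold $\widetilde X/\langle t\rangle$, so that Poincaré duality holds over $\Lambda$.

Consider the $2r|P|$ classes $g\ell_i,gd_i\in H_2(\widetilde X)$, for $g\in P$. Their $\Lambda$-valued intersection matrix is $\left(\begin{smallmatrix}0&\Delta\\ \Delta&*\end{smallmatrix}\right)$, where $\Delta$ is diagonal with entries $c_i$. This matrix is invertible. So these classes freely generate a submodule $L$ on which the form is unimodular. By Lemma 1, $H_2(\widetilde X)$ has rank at most $2r|P|$. Hence $H_2(\widetilde X)/L$ is torsion.

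Let $\iota\colon H_1(\widetilde M)\to H_1(\widetilde X)$ be induced by inclusion. Any element of $\ker\iota$ is $\partial y$ for some $y\in H_2(\widetilde X,\widetilde M)$. Subtracting an element of $L$ does not change $\partial y$, so we may assume that $y$ pairs trivially with $L$. It then pairs trivially with all of $H_2(\widetilde X)$. By the universal coefficient theorem, the Poincaré dual of $y$ lies in $\operatorname{Ext}^1_\Lambda(H_1(\widetilde X),\Lambda)$. Duality turns $\partial$ into restriction, so the dual of $\partial y$ lies in the image of
$$\iota^*\colon\operatorname{Ext}^1_\Lambda(H_1(\widetilde X),\Lambda)\longrightarrow\operatorname{Ext}^1_\Lambda(\operatorname{im}\iota,\Lambda)\longrightarrow\operatorname{Ext}^1_\Lambda(H_1(\widetilde M),\Lambda).$$

Since $\varepsilon\phi(\mu)\ne0$, the manifold $\widetilde M$ consists of a finite number $\kappa$ of copies of $\Sigma_Q\times\mathbb R$. In particular $\operatorname{im}\iota$ is finite, so the middle term above has the same dimension as $\operatorname{im}\iota$. Therefore $\dim\ker\iota\le\dim\operatorname{im}\iota$.

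The surface $\Sigma_Q$ has genus $|Q|+1$, so $\dim\operatorname{im}\iota\ge\kappa(|Q|+1)$. Finally, $\Gamma$ permutes the $\kappa$ components transitively, so their images in $H_1(\widetilde X)$ all have the same dimension. ∎

**Lemma 5.** *Let $G$ be a group generated by $x_1,\dots,x_4$. Let $A$ be a normal elementary abelian $p$-subgroup such that $Q=G/A$ is a finite $p$-group. If some $w\in G\setminus A$ commutes with each $v_j=x_jwx_j^{-1}$, then*
$$\dim A\le 1+8|Q|/p.$$

*Proof.* By Shapiro's lemma, $\operatorname{Hom}(A,\mathbb F_p)\cong H^1(G;\mathbb F_pQ)$. Let $f\colon G\to\mathbb F_pQ$ be a cocycle, so that $f(gh)=f(g)+gf(h)$. The relations $wv_j=v_jw$ and $v_jx_j=x_jw$ give
$$(1-w)f(v_j)=(1-v_j)f(w),\qquad(1-v_j)f(x_j)=f(v_j)-x_jf(w).$$
The elements $w$ and $v_j$ have order at least $p$ in $Q$. So the kernels of $1-w$ and $1-v_j$ on $\mathbb F_pQ$ have dimension at most $|Q|/p$.

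Thus there are at most $|Q|$ dimensions of choice for $f(w)$, then at most $|Q|/p$ for each $f(v_j)$, and then at most $|Q|/p$ for each $f(x_j)$. These values determine $f$, so the cocycles have dimension at most $|Q|+8|Q|/p$. The coboundaries have dimension $|Q|-1$. ∎

Now let $X$ be a rational $(n)$-solution for $R$, with $n\geq1$, and let $\pi=\pi_1X$. Define
$$\pi^{[1]}=\ker\big(\pi\to H_1(X)/\text{torsion}\cong\mathbb Z\big),\qquad\pi^{[k+1]}=[\pi^{[k]},\pi^{[k]}]\,(\pi^{[k]})^p.$$
These are normal subgroups, and $\pi^{(k)}\subset\pi^{[k]}$.

**Proposition 6.** *For all large primes $p$, each projection $\pi\to\pi/\pi^{[k]}$ is a $p$-system of level $k$, and some element of $\Omega_n$ is nontrivial in $\pi^{[n]}/\pi^{[n+1]}$.*

*Proof.* Take $p>8$ so large that Lemma 4 holds and $H_1(X,\mu;\mathbb F_p)=0$.

The first claim says that $\pi^{[1]}/\pi^{[k]}$ is a finite $p$-group. This is clear for $k=1$. Assume it for $k$, and let $\widetilde X$ be the cover with fundamental group $\pi^{[k]}$. By Lemma 1, $H_1(\widetilde X,\widetilde\mu;\mathbb F_p)$ is a finitely generated torsion $\Lambda$-module, so it is finite. Since $\widetilde\mu$ is a union of lines, $H_1(\widetilde X;\mathbb F_p)=\pi^{[k]}/\pi^{[k+1]}$ embeds in this module. This proves the claim for $k+1$.

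Next we show, by induction on $k\le n$, that some element of $\Omega_k$ is nontrivial in $\pi/\pi^{[k+1]}$. Let $G$ and $Q$ be the images of $S$ in $\pi/\pi^{[k+1]}$ and $\pi/\pi^{[k]}$ respectively. Then $A=\ker(G\to Q)$ is exactly the image of $H_1(\Sigma_Q;\mathbb F_p)$ in $\pi^{[k]}/\pi^{[k+1]}$. Since $k\le n$, the projection to $\pi/\pi^{[k]}$ has level $n$, and Lemma 4 gives
$$\dim A\ge|Q|+1>1+8|Q|/p.$$
For $k=1$ this shows that $G\ne1$, so some $x_j$ is nontrivial in $G$. For $k>1$, the inductive hypothesis gives $w\in\Omega_{k-1}$ that is nontrivial in $Q$. By Lemma 5, some $[w,x_jwx_j^{-1}]\in\Omega_k$ is nontrivial in $G$. ∎

## 5. Proof of Theorem B

It remains to prove independence. Suppose that a nontrivial finite sum $J=\#_i\,a_iR_n(K_i)$ has a rational $(n.5)$-solution $V$. After reindexing, and replacing $J$ by $-J$ if necessary, we may assume that $a_1>0$.

### The case $n=0$

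The closed manifold $V\cup-U_J$ has signature zero. Its fundamental group maps to $H_1(V)/\text{torsion}\cong\mathbb Z$, and $\mu$ has nonzero image. For large primes $N$, apply (F1) and (F3) to the $N$-fold cyclic cover. They give $s_N(J)=\operatorname{sign}V_N$, which is bounded by Lemma 2 with $\Gamma=\mathbb Z$. Hence $\sum a_i\rho_0(K_i)=\rho_0(J)=0$, a contradiction.

### The case $n\ge1$

**Step 1: turn $V$ into a solution for $R$.** The knot $J$ is obtained by infections from $R\#R'$. Here $R$ underlies one summand $R_n(K_1)$, and $R'$ is a possibly empty sum of copies of $\pm R$. So $M_J$ contains $4^n|a_i|$ copies of $\operatorname{sgn}(a_i)E_{K_i}$ for each $i$, all disjoint.

Along each of these, glue to $V$ a copy of $-\operatorname{sgn}(a_i)U_{K_i}$. Call these copies the *pieces*, and call the result $Y$. On the boundary, each knot exterior has been replaced by a solid torus whose meridian is the longitude of $K_i$. This undoes the infections, so
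$$\partial Y=M_{R\#R'}=E_R\cup E_{R'}.$$
The knot $R'$ is slice. Glue a slice disk exterior $D$ for $R'$ to $Y$ along $E_{R'}$, and call the result $X$. Then $\partial X=M_R$. Put $\pi=\pi_1X$.

The fundamental group of each piece is generated by a parallel of an infection curve in $\partial Y$, so it maps into $\pi^{(n)}$. By (1) and the remark following it, the classes $\ell_i,d_i$ of $V$ and hyperbolic bases of the pieces together make $X$ a rational $(n)$-solution for $R$.

**Step 2: choose the cover.** Fix a prime $p$ so large that Lemma 2 holds for $V$ and Proposition 6 holds for $X$. Use the $p$-system
$$\phi\colon\pi\to\Gamma=\pi/\pi^{[n+1]}.$$
It restricts to a $p$-system of level $n+1$ on $V$, since the meridians of $J$ and $R$ are homologous in $X$.

The generator of each piece maps into $\pi^{[n]}/\pi^{[n+1]}\subset P$, so its image has order $1$ or $p$. Let $\nu_i$ be the number of pieces of type $U_{K_i}$ for which the order is $p$. The infection curves of the chosen summand represent $\Omega_n$ in $\partial X$. So Proposition 6 gives
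$$\nu_1\ge1,\qquad\text{while}\qquad0\le\nu_i\le4^n|a_i|\ \text{ for all } i.\tag{3}$$

**Step 3: compute the signature in two ways.** By excision, $H_*(X,Y)=H_*(D,E_{R'})=0$. By Lemma 1, the image of $H_2(Y_N;\mathbb Q)$ therefore has bounded codimension in $H_2(X_N;\mathbb Q)$. Hence $\operatorname{sign}X_N=\operatorname{sign}Y_N+O(1)$.

The preimage $U_N$ of a piece $U$ is either $|\Gamma_N|$ copies of $U$, or $|\Gamma_N|/p$ copies of its $p$-fold cyclic cover. By (F3), each copy is attached to $V_N$ along a rational homology circle, whose rational $H_1$ injects into that of the copy. By Mayer–Vietoris, $H_2(Y_N;\mathbb Q)$ is the orthogonal sum of $H_2(V_N;\mathbb Q)$ and the groups $H_2(U_N;\mathbb Q)$. Lemma 2, (F2) and (F3) now give
$$\operatorname{sign}X_N=-\frac{N|P|}{p}\sum_i\operatorname{sgn}(a_i)\,\nu_i\,s_p(K_i)+O(1).\tag{4}$$

The same computation applies to the $p$-system $\varepsilon\phi\colon\pi\to\mathbb Z$, which is trivial on every piece. It gives $\operatorname{sign}(X_N/P)=O(1)$. By Lemma 3, $\operatorname{sign}X_N=O(1)$ for sufficiently divisible $N$. Letting $N\to\infty$ through such values in (4), we obtain
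$$\sum_i\operatorname{sgn}(a_i)\,\nu_i\,\frac{s_p(K_i)}p=0.\tag{5}$$

**Step 4: let $p\to\infty$.** Equation (5) holds for every large prime $p$, with the $\nu_i$ depending on $p$. By (3) there are only finitely many possible tuples $(\nu_i)$, so one of them occurs for infinitely many $p$. Passing to the limit along these primes gives
$$\sum_i\operatorname{sgn}(a_i)\,\nu_i\,\rho_0(K_i)=0,\qquad\nu_1\ge1.$$
This contradicts the linear independence of the $\rho_0(K_i)$, and proves Theorem B. The solutions in §2 are smooth and $V$ was only assumed to be topological, so Theorem A follows in both categories. ∎

## References

[AGN] M. Abért, T. Gelander, N. Nikolov, *Rank, combinatorial cost, and homology torsion growth in higher rank lattices*, Duke Math. J. 166 (2017).

[CG] A. Casson, C. Gordon, *Cobordism of classical knots*, in À la recherche de la topologie perdue, Progr. Math. 62, Birkhäuser, 1986.

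[Cha1] J. C. Cha, *Link concordance, homology cobordism, and Hirzebruch-type defects from iterated $p$-covers*, J. Eur. Math. Soc. 12 (2010).

[Cha2] J. C. Cha, *Amenable $L^2$-theoretic methods and knot concordance*, Int. Math. Res. Not. (2014); arXiv:1010.1058.

[CHL] T. Cochran, S. Harvey, C. Leidy, *Knot concordance and higher-order Blanchfield duality*, Geom. Topol. 13 (2009), 1419–1482.

[COT1] T. Cochran, K. Orr, P. Teichner, *Knot concordance, Whitney towers and $L^2$-signatures*, Ann. of Math. 157 (2003), 433–519.

[COT2] T. Cochran, K. Orr, P. Teichner, *Structure in the classical knot concordance group*, Comment. Math. Helv. 79 (2004), 105–123.

[CT] T. Cochran, P. Teichner, *Knot concordance and von Neumann $\rho$-invariants*, Duke Math. J. 137 (2007).

[Dav] C. Davis, *Linear independence of knots arising from iterated infection without the use of Tristram–Levine signatures*, arXiv:1108.4477.

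[Gab] D. Gaboriau, *Coût des relations d'équivalence et des groupes*, Invent. Math. 139 (2000).

[Hor] P. Horn, *The non-triviality of the Grope filtrations of the knot and link concordance groups*, Comment. Math. Helv. 85 (2010), 751–773.

[Jia] B. Jiang, *A simple proof that the concordance group of algebraically slice knots is infinitely generated*, Proc. Amer. Math. Soc. 83 (1981).

[Kim] T. Kim, *Amenable signatures, algebraic solutions, and filtrations of the knot concordance group*, arXiv:1606.06807.

[Lev] J. Levine, *Knot cobordism groups in codimension two*, Comment. Math. Helv. 44 (1969).

[MZ] J. Meier, A. Zupan, *Generalized square knots and homotopy 4-spheres*, J. Differential Geom. 122 (2022).

[Net] N. Yu. Netsvetaev, *The signature theorem and some related questions*, J. Math. Sci. 91 (1998), 3460–3468.

[Sch] J. A. Schafer, *Topological Pontrjagin classes*, Comment. Math. Helv. 45 (1970).

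[Vir] O. Viro, *Branched coverings of manifolds with boundary, and invariants of links. I*, Math. USSR Izv. 7 (1973).
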